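\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pa}{\mathrm{Pa}}
\newcommand{\doo}{\mathrm{do}}

\title{Conjunctive Models for a Short Proof of the\\
Recanting District Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Path-specific effects measure the part of a causal effect that travels along
a chosen set of paths. Shpitser (2013) showed that such an effect is
determined by the interventional distributions exactly when the graph has no
recanting district. The hard direction calls for two models that no
experiment separates but that differ on the effect. Existing arguments treat
a small subgraph first, and then reach the outcomes and the rest of the graph
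through further lemmas. We instead write down the two models on the whole
graph at once. Each variable is the conjunction of its non-treatment parents
and of a test that certain fair coins agree. Complementing the coins shows
that experiments cannot tell the models apart, while a recanting district
makes the tests contradictory in one of them. The proof is self-contained and
does not depend on the shape of the district. It covers arbitrary sets of
treatments, outcomes and paths, and gives strictly positive counterexamples
even when all variables are binary.
\end{abstract}

A treatment usually reaches an outcome by several mechanisms, and scientists
often want to weigh one against another. A drug, for example, may act on
survival chemically, and also through the willingness of patients to keep
taking it. Path-specific effects (Pearl, 2001) make such comparisons precise
by letting the treatment be active along some causal paths and at baseline
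along the others. No experiment can give one patient both treatment levels,
so it is natural to ask when these effects can be learned from experiments
at all.

Avin, Shpitser, and Pearl (2005) settled this question for a single treatment
without hidden confounders. The obstruction is a \emph{recanting witness}, a
variable that must respond to both treatment levels. Shpitser (2013) allowed
several treatments and hidden confounders, and found that the obstruction
becomes a \emph{recanting district}, a confounded group of variables that must
respond to both levels of one treatment. This criterion underlies later work,
such as the treatment of conditional path-specific effects by Malinsky,
Shpitser, and Richardson (2019).

Our aim is a short proof of the criterion. The theorem is Shpitser's, and our
argument for soundness (no recanting district implies identification) is a
direct version of his. What we contribute is the argument for completeness
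(a recanting district rules out identification).

Section~\ref{sec:earlier} reviews earlier proofs. Section~\ref{sec:defs}
fixes the definitions, and Section~\ref{sec:criterion} states the criterion.
Sections~\ref{sec:sound} and~\ref{sec:complete} prove its two directions, and
Section~\ref{sec:concl} concludes.

\section{Non-Identification Using Parity Models}\label{sec:earlier}

The standard counterexamples make each variable the sum modulo $2$ of its
inputs. Shpitser (2013) reduces the recanting district to a forest and builds
two parity models on it, adapting an argument of Shpitser and Pearl (2008) to
show that they agree on experiments. A second lemma extends the models along
chosen paths to the outcomes, and a third extends them to the whole graph.

One can also go through general counterfactual identification. Shpitser and
Pearl (2007) start from two base cases, a single variable in two worlds and a
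bidirected path. They transport these with a contraction lemma and a downward
extension lemma, both of which may enlarge state spaces. Correa, Lee, and
Bareinboim (2021) unnest and factorize the counterfactual. They use one result
to show that an inconsistent factor is not identified, and another to show
that summing out ancestors cannot restore identification.

\subsection{Problems with Parity Models}

In these arguments, the conflict arises inside a district, and separate work
is needed to show that it remains visible at the outcomes. With parity this
takes care, since a bit that arrives along two paths cancels. Hence the
pruning to a forest. Pruning in turn forces a distinction of cases, because a
recanting witness needs two outgoing paths to be kept. Indeed, the
construction in the arXiv version of Shpitser (2013) starts from two
differently labeled arrows from the treatment into the district. As written,
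it does not address conflicting paths that share their first arrow.

A conjunction has no cancellation. If it equals $1$, then so does every input,
however many paths that input took. We can therefore keep all arrows among the
non-treatment variables, and a single event at the outcomes certifies every
test made upstream.

The other ingredients are borrowed. Hiding the treatment in a symmetry of
shared coins, and adding rare noise to obtain positivity, both appear in
Lemma~8 of Shpitser and Pearl (2007). Our equality tests are a form of their
parity checks. Conjunctions of tests on parents were used by Lee, Correa, and
Bareinboim (2019) for a different identification problem.

\section{Functional Models and Path-Specific Effects}\label{sec:defs}

\subsection{Graphs and Interventions}

Let $\G$ be an acyclic directed mixed graph (ADMG) on a finite set $V$. It has
directed edges, which form no directed cycle, and bidirected edges. Write
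$\Pa(v)$ for the parents of $v$, and $\Pa(S)=\bigcup_{v\in S}\Pa(v)$. The
\emph{districts} of the induced subgraph $\G_S$ are the connected components
of its bidirected part.

Each vertex $v$ carries a variable $X_v$ with a fixed state space of at least
two values. As in the original proof, the variables are discrete (see
Section~\ref{sec:remarks} for densities). A \emph{functional model} for $\G$
consists of a family $U$ of mutually independent exogenous variables and of
equations
\[
X_v=f_v(X_{\Pa(v)},U),\qquad v\in V,
\]
in which distinct vertices $v,w$ may read a common exogenous variable only if
$v\leftrightarrow w$. A model with hidden variables and latent projection $\G$
takes this form once the hidden equations are substituted into the observed
ones. For any assignment $z$ that covers $\Pa(v)$, we abbreviate
$f_v(z_{\Pa(v)},U)$ to $f_v(z,U)$.

The intervention $\doo(z_W)$ replaces the equations of $W$ by the constants
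$z_W$. If $S$ is disjoint from $W$ and $\Pa(S)\subseteq S\cup W$, then
\begin{equation}\label{eq:basic}
p\bigl(z_S\mid\doo(z_W)\bigr)
 =\Pr\bigl(f_v(z,U)=z_v\text{ for all }v\in S\bigr).
\end{equation}
Indeed, given $U$ and $z_W$, the equations of $S$ have exactly one solution by
acyclicity, and $z_S$ is that solution if and only if it satisfies each of
them. This standard identity also lies behind the factorization of Tian and
Pearl (2002). Taking $S=V\setminus W$ gives all the \emph{interventional
distributions}, including the observational one ($W=\emptyset$).

\subsection{Path-Specific Effects as Potential Outcomes}

Fix disjoint sets $A$ of treatments and $Y$ of outcomes. Fix active values
$x_A$ and baseline values $x_A^*$, with $x_a\ne x_a^*$ for each $a\in A$.

A \emph{route} is a directed path that avoids $A$ and ends in $Y$. A single
vertex of $Y$ counts as a route. Let $V^*$ be the set of vertices at which
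some route starts, so that $Y\subseteq V^*$ and
$\Pa(V^*)\subseteq V^*\cup A$. If the route $q$ starts at $v$ and
$t\in\Pa(v)$, write $tq$ for $q$ preceded by the arrow $t\to v$. For
$t\notin A$ this is again a route. The paths $aq$ with $a\in A$ are the
\emph{proper causal paths}.

Let $\pi$ be any set of proper causal paths. For a route $q$ starting at $v$,
let $X[q]$ be the value that $v$ sends along $q$. It is defined by evaluating
$f_v(\,\cdot\,,U)$ with each parent $t$ supplying
\begin{equation}\label{eq:def}
\begin{cases}
X[tq] & \text{if } t\notin A,\\
x_t   & \text{if } t\in A \text{ and } tq\in\pi,\\
x_t^* & \text{if } t\in A \text{ and } tq\notin\pi.
\end{cases}
\end{equation}
The recursion ends because $\G$ is acyclic. The \emph{$\pi$-specific effect}
of $A$ on $Y$ is the distribution of
\[
X_Y(\pi)=\bigl(X[y]\bigr)_{y\in Y}.
\]
This is the response to a path intervention, in the terminology of Shpitser
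and Tchetgen Tchetgen (2016).

Shpitser (2013) describes $\pi$ by coloring arrows green or blue, with $\pi$
the set of proper causal paths that are green throughout. His recursion passes
path-specific values along green arrows, and values under $\doo(x_A^*)$ along
blue ones. For such $\pi$, it coincides with \eqref{eq:def}. If $q$ contains a
blue arrow, then so does every extension of $q$, so $X[q]$ is the value of $v$
under $\doo(x_A^*)$. If $q$ is entirely green, then $tq$ is entirely green
exactly when $t\to v$ is green, and \eqref{eq:def} becomes his rule.

\section{Path-Specific Effects as Functionals of Interventional
Distributions}\label{sec:criterion}

\begin{definition}[recanting district]
A district $D$ of $\G_{V^*}$ is \emph{recanting} if there are a treatment
$a\in A$ and routes $q,q'$ that start at children of $a$ in $D$, such that
$aq\in\pi$ and $aq'\notin\pi$. The two routes may start at the same vertex.
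\end{definition}

For a district $D$ of $\G_{V^*}$ and $a\in A$, put $x_a^D=x_a$ if some path in
$\pi$ begins with an arrow from $a$ into $D$, and $x_a^D=x_a^*$ otherwise.

\begin{theorem}[recanting district criterion; Shpitser, 2013]\label{thm:main}
The $\pi$-specific effect of $A$ on $Y$ is given by a functional of the
interventional distributions, valid in all functional models for $\G$, if and
only if no district is recanting. More precisely:
\begin{enumerate}
\item[(a)] If no district is recanting, then every functional model for $\G$
satisfies
\begin{equation}\label{eq:formula}
\Pr\bigl(X_Y(\pi)=z_Y\bigr)=\sum_{z_{V^*\setminus Y}}\ \prod_{D}
p\Bigl(z_D\Bigm|\doo\bigl(z_{\Pa(D)\setminus(D\cup A)},\,
x^D_{\Pa(D)\cap A}\bigr)\Bigr),
\end{equation}
where $D$ ranges over the districts of $\G_{V^*}$.
\item[(b)] If some district is recanting, then there are two functional models
for $\G$, on the given state spaces, with the same strictly positive
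interventional distributions and different distributions of $X_Y(\pi)$.
\end{enumerate}
\end{theorem}

For example, take the graph with arrows $a\to m\to y$ and $a\to y$, and let
$\pi=\{a\to y\}$. Neither of the districts $\{m\}$ and $\{y\}$ is recanting,
and \eqref{eq:formula} is the familiar expression
$\sum_{z_m}p(z_y\mid\doo(z_m,x_a))\,p(z_m\mid\doo(x_a^*))$.

For the opposite situation, take the arrows $a\to w\to m\to y$ and $w\to y$,
with $\pi=\{a\to w\to m\to y\}$. Now $\{w\}$ is recanting. Let the variables
be binary, with $x_a=1$ and $x_a^*=0$. Put $X_m=X_w$ and $X_y=X_wX_m$, so that
$X_y(\pi)=1$ exactly when $w$ responds with $1$ to both treatment levels. Let
$w$ test a fair coin $C$, reporting whether $C=0$ in one model and whether
$C=X_a$ in the other. Either test is passed half the time at any fixed
treatment level. But the first test can be passed at both levels, and the
second cannot. The general proof of (b) follows this example.

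\section{The Soundness Proof}\label{sec:sound}

Suppose that no district is recanting. Then, of the proper causal paths that
begin with an arrow from a given $a$ into a given district $D$, either all or
none lie in $\pi$. So in \eqref{eq:def}, whenever $q$ starts in $D$, each
parent $a\in A$ supplies $x_a^D$.

Let $Z=(Z_v)_{v\in V^*}$ be the solution of the acyclic system
\[
Z_v=f_v\bigl((Z,x_A^D),U\bigr),\qquad
v\in D,\quad D\text{ a district of }\G_{V^*}.
\]
By induction on $v$ in a topological order, $X[q]=Z_v$ for every route $q$
starting at $v$, since the two are computed from the same inputs. In
particular $X_Y(\pi)=Z_Y$.

For an assignment $z$ to $V^*$, the event $Z=z$ is the intersection of the
events
\[
E_D=\bigl\{f_v\bigl((z,x_A^D),U\bigr)=z_v\text{ for all }v\in D\bigr\}.
\]
Distinct districts read disjoint sets of exogenous variables, so these events
are mutually independent. By \eqref{eq:basic}, $\Pr(E_D)$ is the factor for
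$D$ in \eqref{eq:formula}. Summing over $z_{V^*\setminus Y}$ proves (a). \qed

\section{The Completeness Proof}\label{sec:complete}

Let $D$ be recanting, with treatment $a$ and routes $q,q'$ as in the
definition. Name two values of each variable $0$ and $1$, in such a way that
$x_a=1$ and $x_a^*=0$.

\paragraph{The models.}
Toss an independent fair coin, with values $0$ and $1$, for each vertex of $D$
and for each bidirected edge within $D$. Let $k\ge1$ be the number of coins.
A vertex $v\in D$ \emph{sees} its own coin and the coins of those edges that
meet it.

We define models $\M_0$ and $\M_1$. In $\M_\theta$, given values $z$ of its
parents, a vertex $v\in D$ \emph{passes its test} if
\begin{quote}
all the coins that $v$ sees are equal and, in case $a\to v$, their common
value is $\theta\cdot\mathbf{1}\{z_a=1\}$.
\end{quote}
Vertices outside $D$ always pass. Every vertex $v\in V$ then outputs
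\begin{equation}\label{eq:and}
\mathbf{1}\{v\text{ passes its test}\}\cdot
\prod_{t\in\Pa(v)\setminus A}\mathbf{1}\{z_t=1\},
\end{equation}
unless it is \emph{noisy}. Private exogenous variables make each vertex noisy
with probability $\epsilon=2^{-k-1}/|V|$, independently of everything else.
A noisy vertex outputs a private random value, drawn from a fixed distribution
with full support.

Only the two ends of a bidirected edge share a coin, so these are functional
models for $\G$. Their interventional distributions are strictly positive,
because all vertices may be noisy at once.

\paragraph{The models agree on all experiments.}
Fix an assignment $z$ to $V$. If $z_a\ne1$, the two models apply the same
tests at $z$. If $z_a=1$, complementing all the coins turns every test of
$\M_1$ into the corresponding test of $\M_0$, and it preserves the
distribution of $U$. Either way, the vector $(f_v(z,U))_{v\in V}$ has the same
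distribution in both models. By \eqref{eq:basic}, all their interventional
distributions coincide.

\paragraph{The models disagree on the effect.}
Let $F$ be the event that $X[y]=1$ for all $y\in Y$, and suppose that no
vertex is noisy. By \eqref{eq:and}, a route $r$ starting at $v$ has $X[r]=1$
if and only if $v$ passes its test on the inputs \eqref{eq:def} for $r$, and
$X[tr]=1$ for all $t\in\Pa(v)\setminus A$. Every route arises from its last
vertex by repeatedly prepending such parents. Hence
\begin{center}
$F$ occurs if and only if the test at the start of every route is passed.
\end{center}
In $\M_0$, all these tests are passed when all the coins are $0$.

In $\M_1$, they cannot all be passed. Each vertex of $D$ starts a route, so
each would see only equal coins. Since $D$ is connected by bidirected edges,
all $k$ coins would then be equal. But $a$ supplies $1$ to $q$ and $0$ to
$q'$, so the test for $q$ requires this common value to be $1$, and the test
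for $q'$ requires it to be $0$.

Finally, the probability $\delta$ that some vertex is noisy satisfies
$\delta\le|V|\epsilon=2^{-k-1}<1/2$. Therefore
\[
\Pr\nolimits_{\M_1}(F)\le\delta\le 2^{-k-1}
<(1-\delta)\,2^{-k}\le\Pr\nolimits_{\M_0}(F).
\]
This proves (b), and with it Theorem~\ref{thm:main}. \qed

\subsection{Remarks on the Setting}\label{sec:remarks}

For a single binary outcome, $\Pr(F)$ is the mean of $X_Y(\pi)$. The two
models then also disagree on the effect on the mean difference scale,
$E[X_Y(\pi)]-E[X_Y\mid\doo(x_A^*)]$.

As in the original proof, an edge permits a dependence without requiring one.
To make every edge active, let a noisy vertex follow its equation in a fixed
positive model for $\G$ that uses every edge and has its own exogenous
variables. The proof is unchanged, since this equation involves neither
$\theta$ nor the coins.

The arguments carry over to densities. For (a), let $H$ collect the exogenous
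variables read by more than one vertex, and assume that each equation has a
conditional density $p_v(z_v\mid z_{\Pa(v)},H)$. Given $H$, the equations have
independent noise. So $Z$ has density $E[\prod_{v\in V^*}p_v]$, with the
treatments set to $x_A^D$ in the factors for $D$. The expectation splits over
districts as before, which gives \eqref{eq:formula} with an integral in place
of the sum. For (b), cut each state space into two cells labeled $0$ and $1$,
with $x_a$ in cell $1$ and $x_a^*$ in cell $0$. Each vertex applies its binary
equation to the labels of its parents, and outputs a private draw from the
cell so selected. The binary interventional distributions determine the new
ones, and the labels of $X_Y(\pi)$ form the binary counterfactual.

\section{Conclusions}\label{sec:concl}

Both directions of the recanting district criterion follow from identity
\eqref{eq:basic}: an interventional probability examines all the equations at
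one assignment. Without a recanting district, each district in the
counterfactual is also examined at one assignment, and its contribution can be
measured. With a recanting district, a conjunction can demand that the
district fit two assignments at once, and complementing the coins hides this
conflict from every experiment.

The construction needs no choice of subgraph and no lemma for extending
counterexamples. Its price is that the guaranteed gap between the two models
is only of order $2^{-k}$. This suffices for non-identification, but says
little about how wide bounds on an unidentified effect must be.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Avin, C., Shpitser, I., \& Pearl, J. (2005). Identifiability of path-specific
effects. In \emph{Proceedings of the 19th International Joint Conference on
Artificial Intelligence} (pp.~357--363).

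Correa, J. D., Lee, S., \& Bareinboim, E. (2021). Nested counterfactual
identification from arbitrary surrogate experiments. In \emph{Advances in
Neural Information Processing Systems 34}. arXiv:2107.03190.

Lee, S., Correa, J. D., \& Bareinboim, E. (2019). General identifiability with
arbitrary surrogate experiments. In \emph{Proceedings of the 35th Conference
on Uncertainty in Artificial Intelligence} (PMLR 115, pp.~389--398).

Malinsky, D., Shpitser, I., \& Richardson, T. (2019). A potential outcomes
calculus for identifying conditional path-specific effects. In
\emph{Proceedings of the 22nd International Conference on Artificial
Intelligence and Statistics}. arXiv:1903.03662.

Pearl, J. (2001). Direct and indirect effects. In \emph{Proceedings of the
17th Conference on Uncertainty in Artificial Intelligence} (pp.~411--420).

Shpitser, I. (2013). Counterfactual graphical models for longitudinal
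mediation analysis with unobserved confounding. \emph{Cognitive Science, 37},
1011--1035. arXiv:1205.0241.

Shpitser, I., \& Pearl, J. (2007). What counterfactuals can be tested. In
\emph{Proceedings of the 23rd Conference on Uncertainty in Artificial
Intelligence}. arXiv:1206.5294.

Shpitser, I., \& Pearl, J. (2008). Complete identification methods for the
causal hierarchy. \emph{Journal of Machine Learning Research, 9}, 1941--1979.

Shpitser, I., \& Tchetgen Tchetgen, E. (2016). Causal inference with a
graphical hierarchy of interventions. \emph{Annals of Statistics, 44},
2433--2466. arXiv:1411.2127.

Tian, J., \& Pearl, J. (2002). A general identification condition for causal
effects. In \emph{Proceedings of the 18th National Conference on Artificial
Intelligence} (pp.~567--573).

\endgroup
\end{document}
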